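# A short proof of the dual addition formula for ultraspherical polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive Koornwinder's dual addition formula from Laplace's integral, using Parseval's identity and an induction of Pascal-triangle type. The proof uses no linearization formula, no hypergeometric summation or transformation theorem, and no property of Racah polynomials. The Racah polynomial appears in the last line as its defining series. As an application we prove the dual addition formula for Gegenbauer functions, which Koornwinder obtained formally.

## 1. The theorem and its known proofs

Throughout, $\alpha>-\frac12$ and $(a)_k=a(a+1)\cdots(a+k-1)$. The ultraspherical polynomials, normalized to equal $1$ at $x=1$, are

$$
R_N^\alpha=R_N^\alpha(x)={}_2F_1\!\left({-N,\ N+2\alpha+1\atop \alpha+1};\frac{1-x}2\right).\tag{1}
$$

For integers $l\ge m\ge0$ and $j,n\in\{0,\dots,m\}$, put

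$$
F_n(j)=\sum_{k=0}^{j}\frac{(-n)_k\,(n+2\alpha)_k\,(-j)_k\,(j-l-m-\alpha-\frac12)_k}{(\alpha+\frac12)_k\,(-l)_k\,(-m)_k\;k!}.\tag{2}
$$

This is, by definition, the Racah polynomial of degree $n$ with parameters $(\alpha-\frac12,\alpha-\frac12,-m-1,-l-\alpha-\frac12)$, evaluated at $j(j-l-m-\alpha-\frac12)$.

**Theorem 1** (dual addition formula; Koornwinder [K1, Theorem 4.2]). *For $\alpha>-\frac12$ and integers $0\le j\le m\le l$,*

$$
R^\alpha_{l+m-2j}=\sum_{n=0}^m c_n^\alpha\,(-l)_n(-m)_n\,(x^2-1)^n\,R^{\alpha+n}_{l-n}\,R^{\alpha+n}_{m-n}\;F_n(j),\tag{3}
$$

*where $c_0^\alpha=1$ and, for $n\ge1$,*

$$
c_n^\alpha=\frac{(\alpha+\frac12)_n}{n!\,(\alpha+1)_n\,(n+2\alpha)_n}
=\frac{\alpha+n}{\alpha+\frac12n}\,\frac{(2\alpha+1)_n}{2^{2n}(\alpha+1)_n^2\,n!}.\tag{4}
$$

The second form in (4) is Koornwinder's, and our proof uses the first. They agree because

$$
\frac{\alpha+n}{\alpha+\frac12n}\,(2\alpha+1)_n(n+2\alpha)_n=(2\alpha+1)_{2n}=2^{2n}(\alpha+\tfrac12)_n(\alpha+1)_n .
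$$

### Previous proofs

The theorem answered a question of Askey. I know of two proofs, both due to Koornwinder.

1. The proof in [K1] starts from the Rogers–Dougall linearization formula for $R_l^\alpha R_m^\alpha$ and identifies its coefficients as Racah weights. It computes the Fourier–Racah coefficients of $j\mapsto R^\alpha_{l+m-2j}$ by summation by parts, using the Racah backward shift equation. It then inverts the transform, using Racah orthogonality and the explicit norms. The first proof in [K2] is the $q$-analogue of this argument.
2. The second proof in [K2] deduces the $q$-analogue of (3) from the Rahman–Verma addition formula [RV] and the self-duality of the continuous $q$-ultraspherical polynomials. Formula (3) follows as $q\to1$.

Each proof thus starts from a substantial earlier identity. The case $j=0$ of (3) is older and is due to Carlitz (see [K2, §2]). As noted in [K1, §4], an integral of Koelink, van Pruijssen and Román [KPR] contains (3) in disguised form.

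### What is new

The main contribution is the proof in §2. Its point is that **the whole formula follows from its case $j=0$**, and that this case is just Parseval's identity. The proof needs none of the ingredients listed above. Its only input is Laplace's integral, which we also verify. The ${}_4F_3$ series (2) does not have to be known in advance.

Sections 3 and 4 give consequences and are not part of the proof. Section 3 recovers Koornwinder's companion result [K1, Theorem 4.1], including the linearization formula. Section 4 extends (3) to complex degrees. This proves the formal expansion [K1, (6.5)], for which I know of no earlier rigorous proof.

I do not claim the two lemmas below as new. Lemma 1 is Carlitz's formula. Its proof here follows the Stieltjes–Rogers method, combined with Rodrigues' formula as in Ismail and Zeng [IZ, §§2–3]. Lemma 2 is a Newton expansion on a quadratic lattice. It iterates a classical contiguous relation that Koornwinder also uses [K1, (2.5)], and which we prove along the way.

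## 2. Proof of Theorem 1

Both sides of (3) are polynomials in $x$, so we may fix $x>1$. Put $s=\sqrt{x^2-1}$ and $u=x+st$. Let $\langle f\rangle_\alpha=\int_{-1}^1f(t)\,w_\alpha(t)\,dt$ be the average with respect to the probability density

$$
w_\alpha(t)=\frac{\Gamma(\alpha+1)}{\sqrt\pi\,\Gamma(\alpha+\frac12)}\,(1-t^2)^{\alpha-\frac12}.
$$

Thus

$$
w_{\alpha+n}=\frac{(\alpha+1)_n}{(\alpha+\frac12)_n}\,(1-t^2)^n\,w_\alpha .\tag{5}
$$

Laplace's integral [DLMF, (18.10.4)] states that

$$
R_N^\alpha=\langle u^N\rangle_\alpha .\tag{6}
$$

**Lemma 1.** *For integers $0\le m\le l$,*

$$
R_{l+m}^\alpha=\sum_{n=0}^m c_n^\alpha\,U_n,\qquad\text{where}\quad U_n=(-l)_n(-m)_n(x^2-1)^nR_{l-n}^{\alpha+n}R_{m-n}^{\alpha+n}.
$$

*Proof.* Put $p_n=(-1)^n\,w_{\alpha+n}^{(n)}/w_\alpha$. If $q$ is a polynomial of degree $i$ and $\beta>0$, then $-\frac{d}{dt}$ sends $(1-t^2)^\beta q$ to $(1-t^2)^{\beta-1}$ times a polynomial of degree $i+1$, whose leading coefficient is $2\beta+i$ times that of $q$. Applying this $n$ times and using (5), we see that $p_n$ is a polynomial of degree $n$ with leading coefficient

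$$
\frac{(\alpha+1)_n}{(\alpha+\frac12)_n}\,(n+2\alpha)_n=\frac1{n!\,c_n^\alpha}.
$$

For any polynomial $f$, integrating by parts $n$ times gives

$$
\langle fp_n\rangle_\alpha=\langle f^{(n)}\rangle_{\alpha+n}.\tag{7}
$$

The boundary terms vanish because $\alpha+\frac12>0$. By (7), the $p_n$ are orthogonal and $\langle p_n^2\rangle_\alpha=1/c_n^\alpha$. Parseval's identity for polynomials $f,g$ is therefore

$$
\langle fg\rangle_\alpha=\sum_n c_n^\alpha\,\langle f^{(n)}\rangle_{\alpha+n}\,\langle g^{(n)}\rangle_{\alpha+n}.
$$

Take $f=u^l$ and $g=u^m$, and use (6) with $(u^l)^{(n)}=(-l)_n(-s)^nu^{l-n}$. ∎

**Lemma 2.** *For integers $j,N$ with $0\le 2j\le N$,*

$$
R^\alpha_{N-2j}=\sum_{k=0}^j b_k^{\alpha,N}(j)\,(1-x^2)^kR^{\alpha+k}_{N-2k},\qquad
b_k^{\alpha,N}(j)=\frac{(-j)_k\,(j-N-\alpha-\frac12)_k}{k!\,(\alpha+1)_k}.
$$

*Proof.* The equation $x^2-s^2=1$ can be written as $1=u^2-2stu-s^2(1-t^2)$. Multiply this by $u^{M-2}$, where $M\ge2$, and average. Since $p_1=2(\alpha+1)t$, formulas (7) and (5) give

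$$
\langle 2tu^{M-1}\rangle_\alpha=\frac{(M-1)s}{\alpha+1}R_{M-2}^{\alpha+1},\qquad
\langle(1-t^2)u^{M-2}\rangle_\alpha=\frac{\alpha+\frac12}{\alpha+1}R_{M-2}^{\alpha+1}.
$$

Hence

$$
R_{M-2}^\alpha=R_M^\alpha+\frac{M+\alpha-\frac12}{\alpha+1}\,(1-x^2)\,R_{M-2}^{\alpha+1}.\tag{8}
$$

Now use induction on $j$, for all $\alpha$ and $N$ at once. The case $j=0$ is trivial. To pass from $j$ to $j+1$, take $M=N-2j$ in (8). Expand the two terms on the right by the induction hypothesis for $(\alpha,N)$ and $(\alpha+1,N-2)$. It remains to check, for $k\ge1$, the Pascal rule

$$
b_k^{\alpha,N}(j+1)=b_k^{\alpha,N}(j)+\frac{N-2j+\alpha-\frac12}{\alpha+1}\,b_{k-1}^{\alpha+1,N-2}(j).
$$

With $a=j-N-\alpha-\frac12$, this is the identity

$$
-(j+1)(a+k)=(k-1-j)\,a-k\,(a+j+1),
$$

multiplied by $(-j)_{k-1}(a+1)_{k-1}/\big(k!\,(\alpha+1)_k\big)$. ∎

*Proof of Theorem 1.* Let $0\le k\le m$. Lemma 1 for $(\alpha+k,\,l-k,\,m-k)$ involves the same products $R^{\alpha+n}_{l-n}R^{\alpha+n}_{m-n}$ as it does for $(\alpha,l,m)$. After multiplication by $(1-x^2)^k$ it reads

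$$
(1-x^2)^kR^{\alpha+k}_{l+m-2k}=\frac{(-1)^k}{(-l)_k(-m)_k}\sum_{n=k}^m c_{n-k}^{\alpha+k}\,U_n .
$$

Comparing the four factors in the first form of (4) one at a time gives

$$
c_{n-k}^{\alpha+k}=\frac{(\alpha+\frac12+k)_{n-k}}{(n-k)!\,(\alpha+1+k)_{n-k}\,(n+2\alpha+k)_{n-k}}
=c_n^\alpha\,\frac{(-1)^k(-n)_k\,(\alpha+1)_k\,(n+2\alpha)_k}{(\alpha+\frac12)_k}.
$$

Insert these two formulas into Lemma 2 with $N=l+m$. Since $(-n)_k=0$ for $n<k$, we obtain

$$
R^\alpha_{l+m-2j}=\sum_{n=0}^m c_n^\alpha\,U_n\sum_{k=0}^j\frac{(-j)_k\,(j-l-m-\alpha-\frac12)_k}{k!}\cdot\frac{(-n)_k\,(n+2\alpha)_k}{(\alpha+\frac12)_k\,(-l)_k\,(-m)_k}.
$$

The inner sum is $F_n(j)$. This is (3). ∎

**Remark (verification of Laplace's integral).** The argument above works verbatim if $R_N^\alpha$ is *defined* by (6). With that definition, $R_0^\alpha=1$ and $R_1^\alpha=x$. For $N\ge1$ put $V=(x^2-1)R_{N-1}^{\alpha+1}/(2\alpha+2)$. Lemma 1 with $m=1$ and formula (8) give

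$$
R^\alpha_{N+1}-xR^\alpha_N=NV,\qquad R^\alpha_{N+1}-R^\alpha_{N-1}=(2N+2\alpha+1)V .
$$

Eliminating $V$ yields

$$
(N+2\alpha+1)R^\alpha_{N+1}=(2N+2\alpha+1)\,xR^\alpha_N-NR^\alpha_{N-1}.
$$

This is the three-term recurrence of the ultraspherical polynomials (1), so (6) holds.

## 3. The inverse formula and linearization

From now on write $\lambda=\alpha+\frac12$. For our parameters, the Racah orthogonality relation [KLS, §9.2] is $\sum_{j=0}^m\omega(j)F_n(j)F_{n'}(j)=h_n\delta_{n,n'}$, where

$$
\omega(j)=\frac{(\lambda)_j(-l)_j(-m)_j(-l-m-\lambda)_j}{j!\,(1-l-m-2\lambda)_j(1-l-\lambda)_j(1-m-\lambda)_j}\cdot\frac{l+m+\lambda-2j}{l+m+\lambda},
$$

$$
h_n=\frac{(2\lambda)_{l+n}(2\lambda)_{m+n}(\lambda)_{l+m}}{(\lambda)_l(\lambda)_m(2\lambda)_{l+m}}\cdot\frac{\alpha+\frac12n}{\alpha+n}\cdot\frac{n!}{(2\alpha+1)_n(-l)_n(-m)_n}.
$$

The middle factor in $h_n$ is read as $1$ when $n=0$. Taking the inner product of (3) with $F_n$ gives $h_nc_n^\alpha U_n$, that is,

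$$
\sum_{j=0}^m\omega(j)F_n(j)R^\alpha_{l+m-2j}
=\frac{(2\lambda)_{l+n}(2\lambda)_{m+n}(\lambda)_{l+m}}{2^{2n}(\lambda)_l(\lambda)_m(2\lambda)_{l+m}(\alpha+1)_n^2}\,(x^2-1)^nR^{\alpha+n}_{l-n}R^{\alpha+n}_{m-n}.
$$

This is [K1, Theorem 4.1]. Its case $n=0$ is the Rogers–Dougall linearization formula, so the starting point of the original proof becomes a corollary.

## 4. Gegenbauer functions

For complex $N$, formula (1) defines a function $R_N^\alpha(x)$ analytic in $\operatorname{Re}x>0$. For $l,m,j\in\mathbb C$ put

$$
W_n=\sum_{k=0}^n\frac{(-n)_k(n+2\alpha)_k(-j)_k(j-l-m-\lambda)_k}{k!}\,(\lambda+k)_{n-k}(k-l)_{n-k}(k-m)_{n-k}.
$$

This polynomial in $l,m,j$ is the Wilson polynomial $W_n(y^2;a,b,c,d)$ of [KLS, (9.1.1)], with

$$
a=-\tfrac12(l+m+\lambda),\quad b=\lambda-a,\quad c=-l-a,\quad d=-m-a,\quad iy=-j-a .
$$

For integers $0\le j\le m\le l$ it equals $(\lambda)_n(-l)_n(-m)_nF_n(j)$ if $n\le m$. It vanishes if $n>m$, since then each term has $(-j)_k=0$ or $(k-m)_{n-k}=0$.

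**Theorem 2.** *For $\alpha>-\frac12$, all $l,m,j\in\mathbb C$, and $\operatorname{Re}x>0$,*

$$
R^\alpha_{l+m-2j}(x)=\sum_{n=0}^\infty\frac{W_n}{n!\,(\alpha+1)_n(n+2\alpha)_n}\,(x^2-1)^nR^{\alpha+n}_{l-n}(x)\,R^{\alpha+n}_{m-n}(x).\tag{9}
$$

*The series converges absolutely and locally uniformly in $x$.*

*Proof.* We first prove convergence. Put $\zeta=(x-1)/(x+1)$, so that $|\zeta|<1$. Pfaff's transformation [DLMF, (15.8.1)] gives

$$
R^{\alpha+n}_{l-n}(x)=\Big(\frac{1+x}2\Big)^{l-n}\,{}_2F_1\!\left({n-l,\ -l-\alpha\atop n+\alpha+1};\zeta\right).
$$

With $L=|l|+\alpha+1$ we have

$$
\frac{|(n-l)_k|}{(n+\alpha+1)_k}\le\frac{(n+L)_k}{(n+\alpha+1)_k}\le\frac{(L)_k}{(\alpha+1)_k}.
$$

So the last ${}_2F_1$ is bounded in modulus by ${}_2F_1(L,|l+\alpha|;\alpha+1;|\zeta|)$, independently of $n$. The same holds with $m$ in place of $l$. On a compact subset of $\operatorname{Re}x>0$, the $n$th term of (9) is therefore bounded by a constant times

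$$
\frac{|W_n|}{(\lambda)_n^2\,n!}\cdot\frac{4^n(\lambda)_n^2}{(\alpha+1)_n(n+2\alpha)_n}\cdot|\zeta|^n.\tag{10}
$$

Here $a+b=c+d=\lambda$, and the Wilson generating function [KLS, (9.1.12)] reads

$$
\sum_{n\ge0}\frac{W_n\,z^n}{(\lambda)_n^2\,n!}={}_2F_1\!\left({a+iy,\ b+iy\atop \lambda};z\right){}_2F_1\!\left({c-iy,\ d-iy\atop \lambda};z\right).
$$

The right side is analytic in $|z|<1$, so the first factor of (10) is $O((1+\varepsilon)^n)$ for every $\varepsilon>0$. So is the second factor, because the ratio of its consecutive values tends to $1$. This proves the convergence.

Both sides of (9) are thus analytic in $\operatorname{Re}x>0$, and it suffices to compare Taylor coefficients at $x=1$. Only the terms with $n\le r$ contribute to the coefficient of $(x-1)^r$. On each side, that coefficient is therefore a polynomial in $l,m,j$. By Theorem 1 the two polynomials agree whenever $j$, $m-j$ and $l-m$ are nonnegative integers. Hence they agree identically. ∎

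The Gegenbauer functions of [K1] are $\phi_\mu^{(\alpha,\alpha)}(t)=R^\alpha_{-\lambda-i\mu/2}(\cosh 2t)$. In (9) take

$$
x=\cosh2t,\qquad l=-\lambda-2i\rho,\qquad m=-\lambda-2i\sigma,\qquad l+m-2j=-\lambda-2i\nu .
$$

For every real $t$ this gives

$$
\phi^{(\alpha,\alpha)}_{4\nu}(t)=\sum_{n=0}^\infty\frac{(\sinh 2t)^{2n}}{n!\,(\alpha+1)_n(n+2\alpha)_n}\,\phi^{(\alpha+n,\alpha+n)}_{4\rho}(t)\,\phi^{(\alpha+n,\alpha+n)}_{4\sigma}(t)\;W_n\big(\nu^2;\ \tfrac12\alpha+\tfrac14\pm i\rho\pm i\sigma\big),
$$

where the four choices of signs give the four Wilson parameters. This is the expansion [K1, (6.5)].

## References

[DLMF] *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov.

[IZ] M. E. H. Ismail and J. Zeng, Addition theorems via continued fractions, *Trans. Amer. Math. Soc.* 362 (2010), 957–983; arXiv:0712.3902.

[KLS] R. Koekoek, P. A. Lesky and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues*, Springer, 2010.

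[KPR] E. Koelink, M. van Pruijssen and P. Román, Matrix-valued orthogonal polynomials related to (SU(2)×SU(2), diag), II, *Publ. Res. Inst. Math. Sci.* 49 (2013), 271–312.

[K1] T. H. Koornwinder, Dual addition formulas associated with dual product formulas, arXiv:1607.06053 (2016).

[K2] T. H. Koornwinder, Dual addition formulas: the case of continuous $q$-ultraspherical and $q$-Hermite polynomials, *Ramanujan J.* 61 (2023), 425–444; arXiv:1803.09636.

[RV] M. Rahman and A. Verma, Product and addition formulas for the continuous $q$-ultraspherical polynomials, *SIAM J. Math. Anal.* 17 (1986), 1461–1474.
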